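\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}[condition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{proposition}[condition]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\Risk}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\He}{\overline{\mathrm{He}}}

\begin{document}

\title{Testing for simultaneous jumps in many assets:\\ what asynchronicity gains and what noise costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small a simultaneous jump of $s$ out of $d$ It\^o semimartingales can be and still be detected, when each component is observed with noise at its own Poisson times of rate $n$. The null hypothesis allows for idiosyncratic jumps and an arbitrary time-varying covariance. Under a growth condition on $d$, one explicit formula gives the minimax detection boundary for all noise levels and all $s\ge\log^3(nd)$, up to a factor $d^{o(1)}$. Asynchronicity turns out to be a source of information: it makes jumps detectable which are polynomially smaller than any synchronous scheme can reveal. If the noise is comparable to a single return, the boundary has infinitely many phase transitions. For jumps which affect a fixed share of the components we obtain the exact order of the boundary, for unknown noise distributions and without requiring the mesh to vanish.
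\end{abstract}

\section{Introduction}

A jump which is specific to one asset can be diversified away, whereas a jump which is shared by many assets cannot. Telling the two apart from discrete observations is therefore a basic problem of high-frequency statistics; see \cite{AJ} for background. Real data add two complications: assets trade at different times, and the recorded prices contain noise.

For two assets much is known. Jacod and Todorov \cite{JT} constructed tests from regular and synchronous observations. Martin and Vetter \cite{MV18,MV17} showed that such tests can be carried out on asynchronous data without synchronization, and noise is allowed in \cite{BW,Kur}. In this line of work asynchronicity is a nuisance, and success means doing about as well as with regular sampling.

Diversification, however, is a question about many assets. Tests for larger cross-sections are due to Bollerslev, Law and Tauchen \cite{BLT}, to Caporin, Kolokolov and Ren\`o \cite{CKR}, and to Jacod, Lin and Todorov \cite{JLT}, who let the dimension grow together with the frequency. They work with returns on a common time grid. To our knowledge it is not known how small a common jump can be detected from asynchronous and noisy data on many assets, nor how the answer depends on the sampling scheme.

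We give two answers. Suppose that $d$ assets are observed at independent Poisson times of rate $n$, with noise of variance $\omega^2$, and that $s$ of them jump together by at least $a$. The time of the jump, its signs and the affected assets are unknown, and no factor structure is assumed. First, Theorem~\ref{main} identifies the smallest detectable size $a_*$ for every noise level, up to a factor $d^{o(1)}$. Three special cases are
\[
a_*=\begin{cases}
n^{-1/2}\,s^{-1/4}, & \omega=0,\\[2pt]
n^{-1/2}\inf_{p=2,4,6,\dots}(d/s)^{1/p}\,d^{-1/(2p+4)}, & \omega^2=1/n,\\[2pt]
\omega^{1/2}n^{-1/4}\min\{1,\,d^{3/8}s^{-1/2}\}, & \omega^2\ge d/n.
\end{cases}
\]
With synchronous observations no jump of size $o(n^{-1/2})$ can be detected, however many assets there are (Proposition~\ref{floor}). The first two lines thus show that asynchronicity is a resource. In the second line the optimal test is a polynomial of degree $p$ in the returns, and $p$ changes infinitely often as $s$ decreases from $d$ to $\sqrt d$. In the third line, pooling the assets improves on the univariate rate $n^{-1/4}$ of \cite{LM} only when $s$ exceeds $d^{3/4}$. The corresponding threshold in the classical sparse normal means problem is $\sqrt d$; see \cite{DJ,IS}.

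Second, for jumps which affect a fixed share of the assets, Theorem~\ref{dense} gives the boundary up to constants. For a fixed noise level it is $n^{-1/4}d^{-1/8}\log^{3/8}(nd)$. This result is non-asymptotic, puts no restriction on the activity of the idiosyncratic jumps, and holds even for $n=1$. A vanishing mesh, which is indispensable in the bivariate problem of \cite{MV18}, can be replaced by a large cross-section.

Several of our tools are borrowed. Local averaging against noise is the pre-averaging idea of \cite{JLMPV}, and cross-sectional averages of transformed returns are used in \cite{JLT}. Hermite polynomials and lower bounds by moment matching go back to \cite{LNS,CL}; their role in testing a null hypothesis with slack is studied in \cite{KMWB}. Hiding a signal at one of many locations is a standard device from \cite{IS}. That independent designs can beat a common design was shown for mean functions by Cai and Yuan \cite{CY}. The main new step is a construction of continuous martingales which imitate a jump on all time scales and in all moments up to a given order at once, even when each path is seen at only a few points.

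Section~\ref{sec:set} introduces the model and the statistics. Section~\ref{sec:bound} contains the detection boundary and examples, and Section~\ref{sec:sys} treats systemic jumps. The proofs are given in Section~\ref{sec:proof}.

\section{Setting and test statistics}\label{sec:set}

Let $n\ge1$, $d\ge2$, $\omega\in[0,1]$ and $L=\log(nd)$. Fix $A\ge1$ and $\beta\in[0,2]$, and let $A'\in[0,A]$. Let $X^0$ be a $d$-dimensional It\^o semimartingale on $[0,1]$. We write $b^j_t$, $\sigma^j_t$ and $F^j_t$ for the drift, the volatility and the jump measure of its $j$th component, with respect to the truncation function $x\one_{\{|x|\le1\}}$. As in \cite{JR}, we only bound the characteristics.

\begin{condition}\label{cX}
For all $j$ and $t$ we have $|b_t^j|\le A$, $(\sigma_t^j)^2\le A$ and $\int(|x|^\beta\wedge1)F_t^j(dx)\le A'$. Almost surely no two components of $X^0$ jump at the same time.
\end{condition}

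Nothing is assumed about the correlations, or about the regularity of the characteristics in time. The process of interest is
\[
X=X^0+\xi\,\one_{[S,1]},
\]
where $S\in[1/4,3/4]$ and $\xi\in\mathbb R^d$ are arbitrary random variables, which may depend on the whole path of $X^0$. The null hypothesis of disjoint jumps is $\xi=0$. The alternative is the event
\[
\Omega(s,a)=\{\text{$\xi$ has at least $s$ non-zero entries, each of modulus at least $a$}\}.
\]
Our power statements use $X$ only in a short window around $S$, so further common jumps outside this window do no harm.

\begin{condition}\label{cS}
Let $\X$ be the $\sigma$-algebra generated by $X^0$, $S$, $\xi$ and processes $\lambda^j$ with $1\le\lambda^j_t\le A$. Given $\X$, the observation times $(t^j_i)_i$, $j=1,\dots,d$, are independent Poisson processes with intensities $n\lambda_t^j$. We observe these times and $Y^j_i=X^j_{t^j_i}+\varepsilon^j_i$. The $\varepsilon_i^j$ are i.i.d.\ $\mathcal N(0,\omega^2)$ and independent of everything else.
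\end{condition}

The intensities $\lambda^j$ are unknown and may depend on $X$, while $n$ and $\omega$ are known. The risk of a test $\psi$ is
\[
\Risk(\psi;s,a)=\sup_{\xi=0}\PP(\psi=1)+\sup\PP\big(\{\psi=0\}\cap\Omega(s,a)\big),
\]
where the suprema run over all models satisfying the two conditions. We put $\Risk^*(s,a)=\inf_\psi\Risk(\psi;s,a)$.

Our statistics compare local averages. For $\delta>0$ let
\[
q=\max\{1,\lfloor n\delta/2\rfloor\},\qquad \tau^2=2\omega^2/q,\qquad \theta=n\delta\wedge1,\qquad \I_k=((k-1)\delta,k\delta].
\]
If component $j$ has at least $q$ observations in each of $\I_{k-1}$ and $\I_{k+1}$, let $D_k^j$ be the mean of its first $q$ observations in $\I_{k+1}$ minus the corresponding mean in $\I_{k-1}$. Otherwise $D^j_k$ is undefined. Given a second length $\delta'\ge\delta$, with associated $q',\tau',\theta'$, define $\widetilde D_k^j$ in the same way from the two intervals of length $\delta'$ which adjoin $\I_{k-1}\cup\I_k\cup\I_{k+1}$ on either side.

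Let $\mathrm{He}_p$ be the Hermite polynomial with $\E\,\mathrm{He}_p(\mu+Z)=\mu^p$ for standard normal $Z$, and let $\He_p(x)=\mathrm{He}_p((-L)\vee x\wedge L)$. For integers $p\ge2$ we set
\begin{equation}\label{Tp}
T_k^{(p)}=\sum_j\He_p(D_k^j/\tau)\quad(p\text{ even}),\qquad
T_k^{(p)}=\sum_j\He_p(D_k^j/\tau)\,\He_1(\widetilde D_k^j/\tau')\quad(p\text{ odd}).
\end{equation}
We also use the count $T_k^{(\infty)}=\#\{j:|D_k^j|>a/2\}$. Undefined terms are omitted, and $k$ runs over all indices for which the intervals involved lie in $[0,1]$.

\section{The detection boundary}\label{sec:bound}

Write $\kappa=s/d$, and let $\rho=n\omega^2$ be the noise-to-signal ratio of a single return. We measure a jump size $a$ by $y=na^2$. For an integer $p\ge2$, with $e=0$ for even and $e=1$ for odd $p$, put
\[
\Lambda_p(y)=d\,\kappa^{2+4/p}\,y^2\Big(\frac y\rho\Big)^p\Big(\frac{y^2}\rho\Big)^e,\qquad
y_p=\Big(\frac{\rho^{\,p+e}}{d\,\kappa^{2+4/p}}\Big)^{1/(p+2+2e)},
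\]
so that $\Lambda_p(y_p)=1$ if $\rho>0$. The boundary is
\begin{equation}\label{Psi}
a_*=\sqrt{\Psi/n},\qquad \Psi=s^{-1/2}\vee\min\Big\{\rho,\ \sqrt\rho,\ \inf_{p\ge2}y_p\Big\}.
\end{equation}

\begin{condition}\label{cA}
We let $d\to\infty$, and $n,s,\omega,A'$ may depend on $d$. We have $L^3\le s\le d$ and, for some fixed $c_0>0$,
\[
d^{c_0}\le n\le d^{1/c_0},\qquad A'd^{1+c_0}\big(n^{-1}+\omega n^{-1/2}\big)^{1-\beta/2}\le1 .
\]
\end{condition}

The last inequality keeps idiosyncratic jumps from crowding into the short windows we use. It is void for continuous $X^0$, and it holds for $\beta<2$ whenever $d\le n^{(2-\beta)/5}$.

\begin{theorem}\label{main}
Suppose that Conditions \ref{cX}, \ref{cS} and \ref{cA} hold, and let $\gamma>0$.
\begin{enumerate}
\item[(i)] There is a test $\psi$, which depends on none of $s,A,A',\beta$, with $\Risk(\psi;s,d^\gamma a_*)\to0$.
\item[(ii)] We have $\Risk^*(s,d^{-\gamma}a_*)\to1$. This remains true if $X^0$ is known to be a continuous martingale, $\lambda^j\equiv1$ and $S=1/2$.
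\end{enumerate}
\end{theorem}

The terms in \eqref{Psi} can be read as follows. Under the null hypothesis all components may move together by about $\sqrt\delta$ within time $\delta$. The $p$th cross-sectional moment of the returns therefore reveals the jump only if $\delta^{p/2}$ is below $\kappa a^p$, which forces $\delta\approx a^2\kappa^{2/p}$. For $n\delta\le1$, about $d(n\delta)^2$ components are observed on both sides of such a window, and $\Lambda_p(y)$ is the resulting squared signal-to-noise ratio. An odd power has no definite sign. The factor $\He_1$ in \eqref{Tp} supplies one, at the cost $y^2/\rho$. The remaining terms belong to $T_k^{(\infty)}$: a jump with $y>\min\{\rho,\sqrt\rho\}$ stands out of the noise in a single component, and for $y>s^{-1/2}$ some affected components are observed closely enough to show it.

The last requirement has a counterpart for every exogenous sampling scheme.

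\begin{proposition}\label{floor}
Let the observation times have an arbitrary law, independent of $X$ and the noise. Suppose there are deterministic $S\in[1/4,3/4]$ and $\delta\le1/4$ such that, with probability tending to one, none of the components $1,\dots,s$ is observed in both $[S-\delta,S)$ and $[S,S+\delta]$. If $a^2=o(\delta)$, then $\Risk^*(s,a)\to1$.
\end{proposition}

\begin{example}
Let all components be observed at the same times, with $n$ such times on average. Among $\lfloor1/(4\delta)\rfloor$ disjoint windows of length $2\delta$ in $[1/4,3/4]$, some window contains two observation times with probability only $O(n\delta)$. Hence no jump of size $o(n^{-1/2})$ is detectable, for any $d$ and $s$. The same holds if every component has its own shifted equidistant grid. Under Condition \ref{cS} with $\omega=0$, in contrast, $a_*=n^{-1/2}s^{-1/4}$. The gain thus needs sampling which is both asynchronous and irregular.
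\end{example}

\begin{example}
Let $\omega^2=1/n$ and $s=d^{1-\alpha}$. For odd $p$ and $y\le1$ we have $\Lambda_p(y)\le\Lambda_{p+1}(y)$, so only even degrees matter, and
\[
a_*=n^{-1/2}d^{\,\alpha/p-1/(2p+4)}\qquad\text{for}\quad\frac{p-2}{2p+4}\le\alpha\le\frac p{2p+8},\quad p=2,4,6,\dots
\]
The transitions are at $\alpha=1/6,\,1/4,\,3/10,\dots$ and accumulate at $1/2$. For $\alpha\ge1/2$ we get $a_*=n^{-1/2}$.
\end{example}

\begin{example}
Let $\omega^2\ge d/n$, as is typical for a fixed noise level, and consider $y\le\sqrt\rho$. If $s\le\sqrt d$, then $\Lambda_p(y)\le s^2/d\le1$ for all $p$. If $s\ge\sqrt d$ and $p\ge3$, then $\Lambda_p/\Lambda_2\le(\kappa^{-2/p}d^{-1/2})^{p-2}\le1$. Hence $\Psi=\sqrt\rho\,\min\{1,d^{3/4}/s\}$.
\end{example}

\section{Testing for systemic jumps}\label{sec:sys}

If a fixed share of the components jumps, then \eqref{Psi} is of the order given by $a_*^2=(n\sqrt d)^{-1}+\omega(n\sqrt d)^{-1/2}$. This is the rate for a single asset with $n$ replaced by $n\sqrt d$. In this case we can drop Condition \ref{cA}, allow an unknown noise distribution, and find the logarithmic factor.

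\begin{condition}\label{cD}
Condition \ref{cX} holds with $\beta=2$ and $A'=A$. Condition \ref{cS} holds with $|\lambda_t^j-\lambda^j_u|\le A|t-u|$, but the noise need not be normal: the $\varepsilon_i^j$ are independent, and for each $j$ they have a common unknown law with variance at most $\omega^2$.
\end{condition}

In this section risks refer to Condition \ref{cD}. With a tuning constant $H\ge20$, set
\[
m=\frac{n\sqrt d}{L^{3/2}},\qquad r^2=\frac1m+\frac\omega{\sqrt m},\qquad \delta=\frac{Hr^2}L,\qquad h^2=H^2r^2+\tau^2,\qquad\Theta=\frac{d\,\theta^2H^2r^2}{h^2}.
\]
Let $T_k=\sum_j\big(1-\exp(-(D_k^j)^2/(2h^2))\big)$, and let $\psi$ reject if
\[
\max_k\,(T_k-T_{k-2})>\Theta/\sqrt H .
\]
Subtracting $T_{k-2}$ removes the bias caused by the noise.

\begin{theorem}\label{dense}
\begin{enumerate}
\item[(i)] For every $\kappa\in(0,1]$ there is $H_0=H_0(A,\kappa)$ such that $\Risk(\psi;\kappa d,Hr)\le1/(nd)$ whenever $H\ge H_0$, $d\ge H^2L$ and $Hr\le1$.
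\item[(ii)] For every $\epsilon>0$ there is $c>0$ such that $\Risk^*(d,cr)\ge1-\epsilon$ whenever $d\ge L$, $nd\ge1/c$ and $\omega^2m\ge1$.
\end{enumerate}
\end{theorem}

If $\omega^2m<1$, Proposition \ref{floor} shows that $r$ is optimal up to a factor $L^{3/4}$. The power of $L$ in (ii) uses our convention that $S$ may depend on the path. All our tests are conservative, and we do not address their calibration at a prescribed level. The boundary for small $s$ when the last inequality of Condition \ref{cA} fails is also left open.

\section{Proofs}\label{sec:proof}

\subsection{Preliminaries}

Generic constants are denoted by $K$. They may depend on $A$ and, under Condition \ref{cA}, on $\gamma$ and $c_0$. Under that condition we write $x\lesssim x'$ for $x\le KL^Kx'$, and we call an event \emph{overwhelming} if it fails with probability at most $Ke^{-L^2/K}$.

We use the Chernoff bound $\PP(N\le\mu/2)\le e^{-\mu/8}$ for a Poisson variable $N$ with mean $\mu$. It shows that the $\X$-conditional probability $\pi_k^j$ of at least $q$ observations of component $j$ in $\I_k$ satisfies the first part of
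\begin{equation}\label{pi}
\theta/4\le\pi_k^j\le A\theta,\qquad \theta q\ge n\delta/4,
\end{equation}
and the second part is immediate from the definitions.

Write $X^{0,j}=X^{0,j}_0+C^j+Z^j$. Here $Z^j$ is the sum of the jumps if $\beta\le1$, and the compensated small jumps plus the large jumps if $\beta>1$. Then $C^j$ is continuous with drift bounded by $2A$. Let $\osc_\I$ denote the oscillation over an interval $\I\subset[0,1]$.

\begin{lemma}\label{osc}
For $x\ge1$ and $0<u\le2$,
\[
\PP\big(\osc_\I C^j>K\sqrt{|\I|x}\big)\le Ke^{-x},\qquad
\PP\big(\#\{j:\osc_\I Z^j>u\}>KA'd|\I|u^{-\beta}+x\big)\le e^{-x}.
\]
\end{lemma}

\begin{proof}
The first bound is the exponential inequality for continuous martingales. For the second, let $t_0$ be the left end of $\I$. Take $f\in C^2$ with $0\le f\le1$, $f(0)=0$ and $f=1$ outside $(-1,1)$. Let $V_t^j=f(2(Z^j_t-Z^j_{t_0})/u)$, stopped when $|Z_t^j-Z^j_{t_0}|$ first reaches $u/2$.

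By It\^o's formula $V^j$ is a martingale plus a drift. The drift is bounded by $K\int((|z|/u)^\beta\one_{\{|z|\le1\}}+\one_{\{|z|>1\}})F^j_t(dz)\le g:=KA'u^{-\beta}$. The $V^j$ have no continuous martingale parts and no common jumps. Thus $d\prod_{j\in\mathcal J}V^j=\sum_{j\in\mathcal J}\prod_{i\in\mathcal J\setminus\{j\}}V^i_-\,dV^j$ for every index set $\mathcal J$, and induction on $|\mathcal J|$ gives $\E\prod_{j\in\mathcal J}V_t^j\le(g(t-t_0))^{|\mathcal J|}$.

So all $j\in\mathcal J$ have $\osc_\I Z^j>u$ with probability at most $(g|\I|)^{|\mathcal J|}$. Summing over $\mathcal J$, the number $N$ of such $j$ satisfies $\E\exp(N)\le(1+2g|\I|)^d$. Markov's inequality concludes.
\end{proof}

For the lower bounds, note that $\Risk^*(s,a)$ is at least one minus the total variation distance between the data under a null model and under an alternative, minus the probability of $\Omega(s,a)^c$ under the latter. Revealing further variables can only increase this distance.

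Let $W$ be a Brownian motion. The \emph{run} of height $h$ on $[t_0,t_1]$ is the process which vanishes before $t_0$, equals $(W_t-W_{t_0})/h$ until this reaches $1$ or $t=t_1$, and is constant afterwards. It is a continuous martingale with volatility at most $1/h$. We call it \emph{complete} if it reaches $1$. It is incomplete with probability at most $h/\sqrt{t_1-t_0}$, and it falls below $-x$ with probability at most $1/x$.

\begin{proof}[Proof of Proposition \ref{floor}]
Let $R^-$ and $R^+$ be the runs of height $a$ on $[S-\delta,S]$ and $[S,S+\delta]$. Put $U=\one_{[S,1]}-R^+$ and $V=R^--\one_{[S,1]}$. For $j\le s$ take $X^j=\pm a(U+V)$ under the null and $X^j=\pm a(U-V)$ under the alternative, with independent fair signs. The other components are zero. The first process is a continuous martingale, and the second is such a martingale plus a jump of size $2a$ at $S$.

Both runs are complete with probability tending to one. Then $U$ vanishes outside $[S,S+\delta]$ and $V$ vanishes outside $[S-\delta,S)$. Condition on $W$ and on the observation times. If a component is not observed in one of these two intervals, its data have the same law under both hypotheses, by the symmetry of its sign.
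\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}

We may assume $\gamma<c_0/4$. It suffices to construct, for each $s$, a test which decides correctly with overwhelming probability. Indeed, halving $s$ at most doubles $\Psi$. So we can apply the construction with $\gamma/2$ to all values $s=\lceil L^3\rceil2^i\le d$ and reject if one of these tests does.

\emph{Step 1: exceptional components.} Below we choose $a\le d^\gamma a_*$ and use polynomially many windows $\I$ of length at most $a^2$. Since $\Psi\le1\vee\sqrt\rho$, Condition \ref{cA} gives $a\to0$ and $A'da^{2-\beta}\le1$. Apply Lemma \ref{osc} with $u=\sqrt{|\I|}$ and $x=L^2$. With overwhelming probability, every window has at most $2L^2$ \emph{exceptional} components, and all others satisfy
\begin{equation}\label{mod}
\osc_\I X^{0,j}\le KL\sqrt{|\I|}.
\end{equation}
We work on this event and condition on $\X$.

\emph{Step 2: the case $d^\gamma\Psi\ge\min\{\rho,\sqrt\rho\}$.} Let $a=d^\gamma a_*$, $y=na^2$ and $\delta=a^2d^{-\gamma/4}$. Reject if $\max_kT_k^{(\infty)}>2L^2$.

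We have $y\ge d^\gamma\rho$ or $y\ge d^\gamma\sqrt\rho$. As $q\ge\max\{1,n\delta/4\}$, either inequality gives $\tau^2\le Kd^{-\gamma}a^2$. So with overwhelming probability the noise contributes $o(a)$ to every $D^j_k$, and so does $X^0$ for non-exceptional $j$. Under the null only exceptional components are counted, and the test accepts.

On $\Omega(s,a)$ take $k$ with $S\in\I_k$. At least $s/2$ affected components are non-exceptional, and each of them is counted if $D_k^j$ is defined. These events are independent with probabilities at least $\theta^2/16$. Since $y\ge d^\gamma s^{-1/2}$, we have $s\theta^2\ge\min\{s,d^\gamma\}\ge L^3$. Chernoff's bound shows that the test rejects with overwhelming probability.

\emph{Step 3: parameters in the case $d^\gamma\Psi<\min\{\rho,\sqrt\rho\}$.} Let $y=d^\gamma\Psi$ and $a^2=y/n$, so that $\nu=y/\rho\le1$ and $\eta=y^2/\rho\le1$. By \eqref{Psi} we have $\inf_py_p\le\Psi$, and by definition $y_p\ge d^{-1/(p+2)}\min\{\rho,\sqrt\rho\}$. Hence $y_p\le\Psi$ for some $p\le1/\gamma$, and then $\Lambda_p(y)\ge d^{4\gamma}$. If $p$ is odd and $y<1$, we replace $p$ by $p+1$, which does not decrease $\Lambda_p(y)$. Put
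\[
\delta'=a^2d^{-\gamma/4},\qquad\delta=\delta'\kappa^{2/p},\qquad N=d\theta^2\theta'^{\,2e},\qquad\Theta=N\kappa(a/\tau)^p(a/\tau')^e,
\]
and reject if $\max_kT_k^{(p)}>d^{-\gamma/8}\Theta$.

We have $a^2/\tau^2\le a^2/\tau'^2=\nu q'/2\le(\nu+\eta)/2\le1$, so $\Theta\le N$. By \eqref{pi}, $\theta^2q^p\ge(n\delta/4)^2$. For odd $p$ we have $y\ge1$, and so $\theta'^2q'\ge d^{-\gamma/2}y/4$. Therefore
\begin{equation}\label{snr}
N\ge\Theta^2/N\ge d^{-\gamma}\Lambda_p(y)/K\ge d^{3\gamma}/K .
\end{equation}

\emph{Step 4: analysis of $T_k^{(p)}$.} The summands are independent and $\lesssim1$ in modulus. Each is defined with probability between $N/(Kd)$ and $KN/d$. By Bernstein's inequality and \eqref{snr}, with overwhelming probability all $T_k^{(p)}$ differ from their conditional means by $\lesssim\sqrt N\lesssim d^{-3\gamma/2}\Theta$. The exceptional components contribute $\lesssim1$ to these means.

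Let $g_p(\mu)=\E\,\He_p(\mu+Z)$. Normal tail bounds show, for large $L$, that $|g_p(\mu)-\mu^p|\le e^{-L^2/20}$ if $|\mu|\le L/2$, and that $\operatorname{sign}(\mu)^pg_p(\mu)\ge1$ if $|\mu|\ge L/2$. The error $e^{-L^2/20}$ is negligible against every power of $nd$. Given also the observation times, $D_k^j/\tau$ and $\widetilde D_k^j/\tau'$ are independent normal variables with variance one.

By \eqref{mod}, the non-exceptional components with $\xi_j=0$ contribute in modulus
\[
\lesssim N(\sqrt\delta/\tau)^p(\sqrt{\delta'}/\tau')^e\le d^{-\gamma/4}\Theta
\]
to the mean. So the test accepts under the null. On $\Omega(s,a)$ take $k$ with $S\in\I_k$. For a non-exceptional affected component, the means of $D_k^j$ and $\widetilde D^j_k$ have the sign of $\xi_j$ and modulus at least $a/2$. As $p+e$ is even, these components contribute at least $\Theta/K$ in total, and the test rejects. \qed

\subsection{Proof of Theorem \ref{main}(ii)}

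Let $y=d^{-2\gamma}\Psi$ and $a^2=y/n$. If $\Psi=s^{-1/2}$, we apply Proposition \ref{floor} with $S=1/2$ and $\delta=d^\gamma a^2$; the probability that its assumption fails is at most $s(n\delta)^2=d^{-2\gamma}$. Otherwise $\omega>0$, and with $\nu=y/\rho$ and $\eta=y^2/\rho$ we have
\begin{equation}\label{small}
\nu\le d^{-2\gamma},\qquad\eta\le d^{-2\gamma},\qquad\Lambda_p(y)\le d^{-2\gamma}\quad\text{for all }p\ge2 .
\end{equation}
We start from the two laws in the proof of Proposition \ref{floor}, split their difference into pieces, and cancel as many pieces as we can afford with continuous martingales.

\emph{Step 1: building blocks.} Fix an even integer $k_0\ge1/\gamma$. Let $S=1/2$, $J=\lceil2\log_2(nd)\rceil$ and
\[
\delta_i=J^4a^22^{-i},\qquad h_i=2k_0a2^{-i/2}.
\]
Note that $\delta_0\to0$. For $0\le i\le J+1$, let $R_i^-$ and $R_i^+$ be the runs of height $h_i$ on $[S-\delta_i,S-\delta_{i+1}]$ and $[S+\delta_{i+1},S+\delta_i]$. Put
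\[
U_i=\one_{[S,1]}-R_i^+,\quad V_i=R_i^--\one_{[S,1]},\quad B_i=U_i+V_i,\quad u_i=U_i-U_{i+1},\quad v_i=V_i-V_{i+1}.
\]
For $i\le J$ we call $u_i,v_i,B_i$ the \emph{blocks of level} $i$. They are continuous martingales with volatility at most $1/h_{i+1}$. A process is \emph{admissible} if it has the form
\begin{equation}\label{adm}
x=\sum_{g=1}^kc_g2^{-i_g/2}\ell_g,\qquad k\le k_0,\quad|c_g|\le1,\quad\ell_g\text{ a block of level }i_g .
\end{equation}
Then $ax$ has volatility at most one.

We will take $X^j=ax_j$, where the $x_j$ are drawn independently, and independently of $W$, from a prior $\mu_0$ or $\mu_1$. The prior $\mu_0$ lives on admissible processes, so it gives a null model. The prior $\mu_1$ charges in addition $\pm(U_0-V_0)$, which is a continuous martingale with volatility at most $1/h_0$ plus a jump of size two at $S$.

With probability $1-O(1/J)$ all runs are complete and bounded by $J^2$. We condition on $W$ in this event. Then $U_i$ vanishes outside $[S,S+\delta_i]$, $V_i$ vanishes outside $[S-\delta_i,S)$, and $u_i,v_i$ vanish within distance $\delta_{i+2}$ of $S$.

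\emph{Step 2: reduction to polynomials.} Fix a component and condition on its observation times $t_1,\dots,t_N$. Let $N_i$ be the number of them within distance $\delta_i$ of $S$. Call the times \emph{regular} if $N_J=0$ and $N_i\le L^2(1+n\delta_i)$ for all $i$. With probability tending to one, all components have regular times.

We identify a path $x$ with the linear form $x(\zeta)=(a/\omega)\sum_lx_{t_l}\zeta_l$ on $\mathbb R^N$, and write $|x|$ for the Euclidean norm of its coefficients. For regular times,
\begin{equation}\label{len}
|\ell|^2\lesssim\nu(1+y2^{-i})\qquad\text{for $\ell=U_i$, $V_i$ or a block of level $i$.}
\end{equation}
For a signed measure $\mu$ on paths let $\widehat\mu(\zeta)=\int\exp(x(\zeta))\,\mu(dx)$. We give power series the norm $\|\sum_\alpha c_\alpha\zeta^\alpha\|^2=\sum_\alpha\alpha!\,c_\alpha^2$. Homogeneous parts of different degrees are orthogonal, and $\|\ell_1\cdots\ell_k\|^2\le k!\prod_g|\ell_g|^2$ for linear forms.

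Under a prior $\mu$, the vector $(Y_l/\omega)_l$ has density $p_\mu(z)=\int\exp(x(z)-|x|^2/2)\,\mu(dx)$ with respect to the standard normal law. The squared $L^2$-norm of $p_\mu$ under this law is $\iint\exp\langle x,x'\rangle\,\mu(dx)\mu(dx')=\|\widehat\mu\|^2$, also for signed $\mu$. Hence, if $p_{\mu_0}\ge1/2$, the $\chi^2$-divergence for this component satisfies
\begin{equation}\label{chi}
\chi^2\le2\|\widehat\mu_1-\widehat\mu_0\|^2 .
\end{equation}
Let $\mu^{\rm j}$ and $\mu^{\rm c}$ be the uniform laws on $\{\pm(U_0-V_0)\}$ and $\{\pm B_0\}$. Then
\[
\widehat\mu^{\rm j}-\widehat\mu^{\rm c}=f(U_0,V_0),\qquad f(z_1,z_2)=-2\sinh z_1\sinh z_2 .
\]

\emph{Step 3: decomposition into pieces.} For a polynomial $\varphi(z_1,z_2)$ define the polynomial
\[
\varphi^\flat(z_1,z_2,b)=\varphi(0,0)+z_1\frac{\varphi(b,0)-\varphi(0,0)}b+z_2\frac{\varphi(0,b)-\varphi(0,0)}b .
\]
It is affine in $(z_1,z_2)$, and
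\begin{equation}\label{flat}
\varphi^\flat(z_1,z_2,z_1+z_2)=\varphi(z_1,z_2)\qquad\text{if }z_1=0\text{ or }z_2=0 .
\end{equation}
For $k=2,4,\dots,k_0$ let $f_k$ be the homogeneous part of degree $k$ of $f$, and set
\[
G_i=\big[f_k(U_0-U_i+\cdot\,,\,V_0-V_i+\cdot\,)\big]^\flat(U_i,V_i,B_i).
\]
Then $G_0=0$, because $z_1z_2$ divides $f_k$. For regular times the forms $U_J$ and $V_J$ vanish, so $G_J=f_k(U_0,V_0)$.

Insert $U_0-U_i=\sum_{i'<i}u_{i'}$ and $V_0-V_i=\sum_{i'<i}v_{i'}$, and multiply out. This writes $f_k(U_0-U_i+z_1,V_0-V_i+z_2)$ as a combination, with bounded coefficients, of terms $\Pi\,\varphi(z_1,z_2)$. Here $\varphi$ is a monomial of some degree $k'$, and $\Pi$ is a product of $k-k'$ blocks of levels below $i$. The difference $G_{i+1}-G_i$ is the same combination of the terms $\Pi E_\varphi$, where
\begin{align*}
E_\varphi&=[\varphi(u_i+\cdot\,,v_i+\cdot\,)]^\flat(U_{i+1},V_{i+1},B_{i+1})-\varphi^\flat(u_i+U_{i+1},\,v_i+V_{i+1},\,u_i+v_i+B_{i+1})\\
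&=P_0+U_{i+1}P_1+V_{i+1}P_2 .
\end{align*}
The $P$'s are homogeneous polynomials in $(u_i,v_i,B_{i+1})$ of degrees $k'$, $k'-1$ and $k'-1$. They vanish if $u_i=v_i=0$, and they vanish identically if $k'\le1$. So let $k'\ge2$.

For regular times $U_{i+1}=\sum_{l=i+1}^Ju_l$, and likewise for $V_{i+1}$. Thus $f_k(U_0,V_0)$ is a combination, with bounded coefficients, of at most $KJ^k$ \emph{pieces}
\begin{equation}\label{pieces}
\Pi\,(P_0+u_{i+1}P_1+v_{i+1}P_2)\quad(l=i+1),\qquad\Pi\,(u_lP_1+v_lP_2)\quad(i+2\le l\le J).
\end{equation}
As formal polynomials in the blocks, the pieces and their coefficients depend neither on $W$ nor on the observation times.

We assign $k$ levels to a piece: $i_1=l$, then $i_2=\dots=i_{k'}=i$, then the levels of the factors of $\Pi$. So $i_1>i_2\ge i_g$ for all $g\ge3$. The \emph{weight} of the piece is $w=\sum_gi_g$. Each of its monomials is a product of $k$ blocks whose levels differ from the $i_g$ by at most one.

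The point of the decomposition is the following property.
\begin{equation}\label{two}
\parbox{0.8\textwidth}{A piece vanishes unless there are two distinct observation times, one within $\delta_i$ of $S$ and the other within $2\delta_l$ of $S$.}
\end{equation}
Indeed, a non-zero piece needs $u_i\ne0$ or $v_i\ne0$, hence an observation at a distance in $(\delta_{i+2},\delta_i]$ from $S$. For $l\ge i+2$ it also needs one within $\delta_l\le\delta_{i+2}$. For $l=i+1$, suppose that the first observation is the only one within $\delta_i=2\delta_l$. Then $U_{i+2}=V_{i+2}=0$, so the piece equals $\Pi E_\varphi$. Also $U_i=U_{i+1}=0$ or $V_i=V_{i+1}=0$. By \eqref{flat} both terms of $E_\varphi$ equal $\varphi(U_i,V_i)$, and the piece vanishes.

\emph{Step 4: the priors.} Let $\bar\kappa=2\kappa$ if $\kappa\le1/8$, and $\bar\kappa=1$ otherwise. Call a piece \emph{cheap} if $2^{w/2}\le(\bar\kappa J^{k_0+1})^{-1}$.

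By Vandermonde's determinant there is a signed measure $\varsigma$ on $\{0,1/k_0,\dots,1\}$ with $\int c^j\varsigma(dc)=\one_{\{j=1\}}$ for $0\le j\le k_0$. Given blocks $\ell_1,\dots,\ell_k$, the image of $\varsigma^{\otimes k}$ under \eqref{adm} has the transform $\prod_g2^{-i_g/2}\ell_g$ plus terms of degree above $k_0$. So every monomial of a piece is, up to such terms, the transform of a signed measure on admissible processes with total variation at most $K2^{w/2}$.

Summing over the cheap pieces of all degrees, we obtain a signed measure $\mu_*$ on admissible processes with the following properties. Up to degree $k_0$, $\widehat\mu_*$ equals $\bar\kappa$ times the contribution of the cheap pieces to $f(U_0,V_0)$. Its total mass is zero, and its total variation is at most $K/J\le1/4$. With $\mu_*=\mu_*^+-\mu_*^-$, let
\[
\mu_1=\bar\kappa\mu^{\rm j}+\mu_*^-+\mu^\circ,\qquad\mu_0=\bar\kappa\mu^{\rm c}+\mu_*^++\mu^\circ,
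\]
where $\mu^\circ$ puts the remaining mass on the zero path.

If $\kappa\le1/8$, this mass is at least $1/2$, so $p_{\mu_0}\ge1/2$. Otherwise no piece is cheap and $\mu_0=\mu^{\rm c}$, so $p_{\mu_0}\ge\exp(-|B_0|^2/2)\ge1/2$ by \eqref{small} and \eqref{len}. Thus \eqref{chi} applies. Under $\mu_1$ a binomial$(d,\bar\kappa)$ number of components jumps by $\pm2a$, so $\PP(\Omega(s,a))\to1$.

\emph{Step 5: the remaining pieces.} Up to degree $k_0$, the series $\widehat\mu_1-\widehat\mu_0$ is $\bar\kappa$ times a combination of $\lesssim1$ pieces, each with $2^{-w}\lesssim\kappa^2$. Fix one of them. The event in \eqref{two} has probability at most $K(n\delta_l\wedge1)(n\delta_i\wedge1)$. Use \eqref{len} and $(x\wedge1)(1+x)\le2x$. Integrating over regular times, the squared norm of the piece has mean
\[
\lesssim\nu^ky^2\,2^{-l-i}\prod_{g=3}^k(1+y2^{-i_g}).
\]
Multiply out the product. Consider a term in which $j$ of the factors $y2^{-i_g}$ are chosen, let $w'$ be the sum of their levels, and put $p=k-j\ge2$. The other $p-2$ levels are at most $i\le(l+i)/2$. Therefore $w\le\frac p2(l+i+w')$, and the term equals
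\[
y^2\nu^p\eta^j\,2^{-(l+i+w')}\le y^2\nu^p\eta^j\,2^{-2w/p}\lesssim y^2\nu^p\eta^j\kappa^{4/p}.
\]
Since $k$ is even, $j\ge1$ for odd $p$, so $\eta^j\le\eta^e$. After multiplication by $\bar\kappa^2$, the term is thus $\lesssim\Lambda_p(y)/d\le d^{-1-2\gamma}$.

All paths charged by the priors satisfy $|x|^2\lesssim\nu+\eta\le2d^{-2\gamma}$. So the degrees above $k_0$ contribute $\lesssim d^{-2\gamma(k_0+1)}\le d^{-2}$ to $\|\widehat\mu_1-\widehat\mu_0\|^2$.

Given $W$ and the observation times, the components are independent. The squared total variation distance is then at most the sum of the $d$ divergences in \eqref{chi}. On the event of regular times this sum has mean $\lesssim d^{-2\gamma}+d^{-1}$, which tends to zero. \qed

\subsection{Proof of Theorem \ref{dense}}

\begin{proof}[Proof of (i)]
Here $K$ depends on $A$ only. Note that $h^2\le3$ and $1/(nd)\le\delta\le1/20$.

\emph{Step 1: size of $\Theta$.} We have $n\delta\sqrt{d/L}=Hr^2m\ge H$ and $\sqrt{d/L}\ge H$, so $\theta\sqrt{d/L}\ge H$. By \eqref{pi} and $r^4m\ge\omega^2$, also $\theta\sqrt{d/L}\,H^2r^2\ge H^3\tau^2/8$. Hence
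\begin{equation}\label{Th}
L\le\sqrt{d\theta^2L}\le2\Theta/H .
\end{equation}

\emph{Step 2: oscillations.} Let $o_k^j$ be the oscillation of $X^{0,j}$ over $\I_{k-3}\cup\dots\cup\I_{k+1}$. Apply Lemma \ref{osc} with $x=KL$, and with $u=2^{-i}h$ for $i=0,1,\dots$ until $u\le\sqrt\delta$. There are at most $KL$ such values. Outside an event of probability $1/(4nd)$ we get, for all $k$,
\begin{equation}\label{o}
\sum_j\Big(\frac{o_k^j}h\wedge1\Big)^2\le K\frac{d\delta L}{h^2}+K\sum_i4^{-i}\Big(\frac{d\delta4^i}{h^2}+L\Big)\le K\Big(\frac{d\delta L}{h^2}+L\Big)\le\frac{K\Theta}{H\theta^2}.
\end{equation}

\emph{Step 3: conditional means.} Let $\phi(x)=1-\exp(-x^2/(2h^2))=\E(1-\cos(Zx/h))$. The noise $\zeta_j$ in $D_k^j$ is a difference of two independent copies of one variable. Its characteristic function $\chi_j$ is therefore non-negative, and $\chi_j(u)\ge1-u^2\tau^2/2\ge1/2$ for $|u|\le1/h$. It follows that
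\[
g_j(x):=\E\phi(x+\zeta_j)-\E\phi(\zeta_j)=\E\big[(1-\cos(Zx/h))\chi_j(Z/h)\big]
\]
lies between $(|x|/h\wedge1)^2/K$ and $(|x|/h\wedge1)^2$.

The pure noise terms $\E\phi(\zeta_j)$ contribute $\sum_j\pi^j_{k-1}(\pi^j_{k+1}-\pi^j_{k-3})\E\phi(\zeta_j)$ to $\E[T_k-T_{k-2}\mid\X]$. The Poisson means for $\I_{k+1}$ and $\I_{k-3}$ differ by at most $4An\delta^2$. The derivative of $\PP(N\ge q)$ in the mean is $\PP(N=q-1)\le e^{-n\delta/8}$. So $|\pi^j_{k+1}-\pi^j_{k-3}|\le K\theta\delta$, and this contribution is at most $Kd\theta^2\delta\le K\Theta/H$ in modulus.

Under the null, \eqref{pi} and \eqref{o} bound the remaining part by $K\Theta/H$ as well. On $\Omega(\kappa d,Hr)$ take $k$ with $S\in\I_k$. The signal in $D_k^j$ is within $o_k^j$ of $\xi_j$, and $T_{k-2}$ does not involve the jump. Since $(|x+x'|\wedge1)^2\ge(|x|\wedge1)^2/2-(|x'|\wedge1)^2$ and $Hr\le h$, we obtain
\[
\E[T_k-T_{k-2}\mid\X]\ge\kappa\Theta/K-K\Theta/H .
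\]

\emph{Step 4: fluctuations.} Given $\X$, each $T_k$ is a sum of independent variables in $[0,1]$ with total mean at most $A^2d\theta^2$. By Bernstein's inequality and \eqref{Th}, all $T_k$ are within $K\Theta/H$ of their conditional means, outside an event of probability $1/(4nd)$. For large $H_0$ the threshold $\Theta/\sqrt H$ separates the two cases.
\end{proof}

\begin{proof}[Proof of (ii)]
Take normal noise, $\lambda^j\equiv1$, $a=cr$ and $\delta=32a^2/L$. Note that $r^2\le2\omega/\sqrt m\le2\omega^2$. Place $M=\lfloor1/(4\delta)\rfloor$ adjacent windows of length $2\delta$ in $[1/4,3/4]$. For small $c$ we have $M\ge L\sqrt m\ge(nd)^{1/4}$.

\emph{Step 1: the null model.} In the first half of window $k$, a process $F^k$ starts at zero and follows $W$ until it has moved by $\pm a$. If this happens, it follows $W$ again in the second half, until it has moved by another $\pm a$. At all other times it is constant. Let $X^0=\sum_kv_kF^k$ with independent uniform vectors $v_k\in\{\pm1\}^d$. This is a null model with law $\PP_0$.

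Call a window \emph{full} if both moves are completed. This has probability at least $\exp(-2a^2/\delta)/K=(nd)^{-1/16}/K$. A full window is \emph{closed} if $F^k$ ends at zero, and \emph{open} otherwise. Let $f_k=F^k$ for a closed window. For an open window, let $f_k$ be $F^k$ with the second move reflected. Then $f_k$ ends at zero and $|f_k|\le2a$. By the reflection principle, the two types are equally likely and independent of $f_k$. With probability tending to one as $nd\to\infty$, there are at least $(nd)^{1/8}$ windows of each type.

\emph{Step 2: the alternative.} Choose an open window $k$ uniformly at random, let $S$ be its midpoint and $\xi=-2F^k_Sv_k$. If there is no open window, let $\xi=0$. Call the resulting law $\PP_1$. In the chosen window $X$ now moves as $v_kf_k$ before $S$ and as $-v_kf_k$ from $S$ on. We call such a window \emph{flipped}.

Let $\PP_2$ be obtained from $\PP_0$ by flipping a uniformly chosen closed window instead. Condition on the $M'$ full windows and on everything except their types. Under both $\PP_1$ and $\PP_2$ the types are then arranged uniformly, given their numbers. The number of closed windows is binomial$(M',1/2)$ under $\PP_1$, and one less than such a variable under $\PP_2$, up to events of probability $2^{-M'}$. So the conditional distance between $\PP_1$ and $\PP_2$ is at most $K/\sqrt{M'}$.

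\emph{Step 3: comparison of $\PP_2$ and $\PP_0$.} Condition on all $F^k$, and on the $v_k$ of the windows which are not closed. After subtracting a known process, the data from different closed windows are independent under $\PP_0$.

Fix a closed window and a component, and condition on its observation times. Let $\alpha_-$ and $\alpha_+$ be the sums of $f_k(t)^2/\omega^2$ over its observations in the two halves. With respect to pure noise, the data have density $e^{-(\alpha_-+\alpha_+)/2}\cosh(G_-\pm G_+)$, with a minus sign in the flipped case. Under pure noise the $G_\pm$ are independent $\mathcal N(0,\alpha_\pm)$ variables. Since $\cosh\ge1$, the $\chi^2$-divergence is at most
\[
4\,\E\sinh^2G_-\;\E\sinh^2G_+=(e^{2\alpha_-}-1)(e^{2\alpha_+}-1).
\]
Each $\alpha_\pm$ is at most $4a^2/\omega^2\le8c^2$ times a Poisson variable with mean $n\delta$, and these two variables are independent. Moreover $z:=n\delta a^2/\omega^2\le128c^4\sqrt{L/d}\le1$. So the mean of the divergence over the observation times is at most $Kz^2$.

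For all $d$ components together, the divergence is at most $\exp(Kdz^2)\le\exp(Kc^8L)\le(nd)^{1/16}$ if $c$ is small. Mixing over at least $(nd)^{1/8}$ independent windows divides it by their number. The distance between $\PP_2$ and $\PP_0$ therefore tends to zero as $nd\to\infty$, which finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} A\"it-Sahalia, Y. and J. Jacod (2014). \emph{High-Frequency Financial Econometrics}. Princeton University Press.

\bibitem{BW} Bibinger, M. and L. Winkelmann (2015). Econometrics of co-jumps in high-frequency data with noise. \emph{J. Econometrics} 184, 361--378.

\bibitem{BLT} Bollerslev, T., T. H. Law and G. Tauchen (2008). Risk, jumps, and diversification. \emph{J. Econometrics} 144, 234--256.

\bibitem{CL} Cai, T. T. and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

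\bibitem{CY} Cai, T. T. and M. Yuan (2011). Optimal estimation of the mean function based on discretely sampled functional data: Phase transition. \emph{Ann. Statist.} 39, 2330--2355.

\bibitem{CKR} Caporin, M., A. Kolokolov and R. Ren\`o (2017). Systemic co-jumps. \emph{J. Financial Economics} 126, 563--591.

\bibitem{DJ} Donoho, D. and J. Jin (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.

\bibitem{IS} Ingster, Y. I. and I. A. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\bibitem{JLMPV} Jacod, J., Y. Li, P. A. Mykland, M. Podolskij and M. Vetter (2009). Microstructure noise in the continuous case: The pre-averaging approach. \emph{Stoch. Proc. Appl.} 119, 2249--2276.

\bibitem{JLT} Jacod, J., H. Lin and V. Todorov (2022). Systematic jump risk. Working paper, Northwestern University.

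\bibitem{JR} Jacod, J. and M. Rei\ss{} (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. \emph{Ann. Statist.} 42, 1131--1144.

\bibitem{JT} Jacod, J. and V. Todorov (2009). Testing for common arrivals of jumps for discretely observed multidimensional processes. \emph{Ann. Statist.} 37, 1792--1838.

\bibitem{KMWB} Kania, L., T. Manole, L. Wasserman and S. Balakrishnan (2025). Testing imprecise hypotheses. arXiv:2510.20717.

\bibitem{Kur} Kurisu, D. (2016). Power variations and testing for co-jumps: the small noise approach. arXiv:1605.02621.

\bibitem{LM} Lee, S. S. and P. A. Mykland (2012). Jumps in equilibrium prices and market microstructure noise. \emph{J. Econometrics} 168, 396--406.

\bibitem{LNS} Lepski, O., A. Nemirovski and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.

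\bibitem{MV17} Martin, O. and M. Vetter (2017). The null hypothesis of common jumps in case of irregular and asynchronous observations. arXiv:1712.07159.

\bibitem{MV18} Martin, O. and M. Vetter (2018). Testing for simultaneous jumps in case of asynchronous observations. \emph{Bernoulli} 24, 3522--3567. arXiv:1606.07246.

\end{thebibliography}
\end{document}
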